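\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}

\title{The Kahn--Saks property for Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaetz and Gao extended the $1/3$-$2/3$ Conjecture from posets to convex subsets of finite Weyl groups. We prove their conjecture for every convex set whose \emph{range} exceeds an absolute constant. In fact the balance constant tends to $1/2$ as the range grows, at an explicit rate which is uniform over all finite and all affine Coxeter groups. For symmetric groups this convergence is the strong form of the Kahn--Saks Conjecture, recently proved by Aires and by Aires and Kahn. Their arguments use correlation inequalities which fail in other types; ours uses a flow carried by the facets of an alcoved polytope.

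This level of generality is the largest possible: every other irreducible Coxeter group contains convex sets of unbounded range whose balance constants tend to $1/3$. As an application, we show that the optimal constant in the conjecture of Gaetz and Gao is determined to any given accuracy by a finite computation.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Balanced pairs in posets}

Choose a linear extension of a finite poset $P$ uniformly at random, and let $\delta_P(x,y)$ be the probability that $y$ precedes $x$. The \emph{balance constant} of $P$ is
\[
b(P)=\max_{x,y}\min(\delta_P(x,y),1-\delta_P(x,y)).
\]
It measures how much a single comparison can be guaranteed to reveal about an unknown linear extension.

\begin{conj}[The $1/3$-$2/3$ Conjecture \cite{Kis,Linial}]\label{conj:poset}
If $P$ is not a chain, then $b(P)\geq\frac13$.
\end{conj}

Kahn and Saks \cite{KS} proved the lower bound $\frac{3}{11}$. Brightwell, Felsner, and Trotter \cite{BFT} raised it to $\frac{5-\sqrt5}{10}$, and Aires, Chan, Pak, and Panova \cite{ACPP} raised it slightly further.

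Kahn and Saks also conjectured that $b(P)\to\frac12$ as the width of $P$ grows. After progress by Koml\'os \cite{Komlos} and by Aires and Kahn \cite{AK1}, this was proved by Aires \cite{Aires}. By an earlier reduction \cite{AK2}, width can be replaced by the \emph{range} $\pi(P)$, the largest number of elements incomparable to a single element.

\begin{theorem}[Aires \cite{Aires}, Aires--Kahn \cite{AK2}]\label{thm:aires}
If $\pi(P)\to\infty$, then $b(P)\to\frac12$.
\end{theorem}

\subsection{Convex subsets of Coxeter groups}

Let $(W,S)$ be a Coxeter system of finite rank with length function $\ell$. A subset of $W$ is \emph{convex} if it contains every shortest path between two of its elements in the Cayley graph with edges $\{w,ws\}$, $s\in S$. Throughout, $C$ denotes a finite convex set with at least two elements. For a reflection $t$, set
\[
\delta_C(t)=\frac{|\{w\in C\mid \ell(tw)<\ell(w)\}|}{|C|},
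\qquad
b(C)=\max_t\min(\delta_C(t),1-\delta_C(t)).
\]
These definitions are due to Gaetz and Gao \cite{GG}, whose convention differs from ours by $w\mapsto w^{-1}$. The convex subsets of the symmetric group are the sets of linear extensions of posets, and there $b(C)=b(P)$.

\begin{conj}[Gaetz--Gao \cite{GG}]\label{conj:weyl}
If $W$ is a finite Weyl group, then $b(C)\geq\frac13$.
\end{conj}

Gaetz and Gao proved this for intervals below fully commutative elements and for generalized semiorders. For arbitrary $C$ they adapted the method of Kahn and Linial \cite{KL}, obtaining the lower bounds $1/(2e)$ in type $B$, $1/(2e^4)$ in type $D$, and $1/(2e^{12})$ in general. One aim of their work was to find the right level of generality for statements about balanced pairs. We settle this question for Theorem~\ref{thm:aires}.

\begin{defin}
A reflection $t$ \emph{cuts} $C$ if $0<\delta_C(t)<1$. The \emph{range} of $C$ is
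\[
\rho(C)=\max\{\ell(w^{-1}tw)\mid w\in C,\ t\text{ cuts }C\}.
\]
\end{defin}

Here $\ell(w^{-1}tw)$ is the distance from $w$ to its mirror image $tw$. For the linear extensions of $P$ we have $\rho(C)=2m-1$, where $m$ is the largest distance between two incomparable elements in a linear extension. Since $\pi(P)\leq m\leq 2\pi(P)$, the two notions of range agree up to a factor of four.

\subsection{Main results}

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $W$ be a Coxeter group whose irreducible components are finite or affine, let $C\subseteq W$ be convex, and let $0<\eps\leq\frac1{10}$. If $\rho(C)\geq\exp(c\,\eps^{-3}\log(1/\eps))$, then
\[
b(C)\geq\frac12-\eps.
\]
\end{theorem}

\begin{cor}\label{cor:main}
There are absolute constants $\rho_0$ and $q$ such that Conjecture~\ref{conj:weyl} holds whenever $\rho(C)\geq\rho_0$, and whenever $|C|\geq q^{|S|}$.
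\end{cor}

Theorem~\ref{thm:main} covers signed posets, and more generally the alcoved polytopes of Lam and Postnikov \cite{LP} in all types and dimensions. To our knowledge, no statement of this kind, uniform in the rank, was known beyond the symmetric groups. The hypothesis on $W$ cannot be weakened.

\begin{theorem}\label{thm:converse}
Let $W$ be an irreducible Coxeter group which is neither finite nor affine. Then there are convex sets $C_N\subseteq W$ with $\rho(C_N)\to\infty$ and $b(C_N)\to\frac13$.
\end{theorem}

We do not prove Conjecture~\ref{conj:poset} or Conjecture~\ref{conj:weyl} for convex sets of bounded range, so both remain open. (For posets, the case $\pi(P)\leq6$ is due to Peczarski \cite{Pec}.) What is left is, however, a finite problem up to an arbitrarily small error. Let $\beta_N$ be the least value of $b(C)$ in finite Weyl groups of rank at most $N$, and let $\beta=\inf_N\beta_N$. Conjecture~\ref{conj:weyl} says that $\beta=\frac13$.

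\begin{theorem}\label{thm:finite}
There are effectively computable constants $c',c''>0$ such that $\beta_N-c'N^{-c''}\leq\beta\leq\beta_N$ for all $N$. The same holds if only symmetric groups are considered.
\end{theorem}

The constants are far too poor for the computation to be practical.

The proofs of Theorem~\ref{thm:aires} in \cite{Aires,AK2} use Shepp's XYZ inequality \cite{Shepp} and other results specific to posets, including a theorem of Haqi \cite{Haqi}. The XYZ inequality is false in type $B$ (Example~\ref{ex:xyz}), and in affine type the relevant partial orders have no minimal or maximal elements. Our proof does not use Theorem~\ref{thm:aires}, but two of its steps have precedents there. Aires \cite{Aires} showed that a poset without nearly balanced pairs is a doubling metric space. Aires and Kahn \cite{AK2} passed from bounded variance to bounded range by showing that certain slopes must increase. We connect these two steps by a flow defined from the facets of a polytope. The main point is that, in a doubling space, very little of this flow can travel along long edges.

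Section~\ref{sec:background} contains background and reduces Theorem~\ref{thm:main} to the classical affine types. The flow is constructed in Section~\ref{sec:flow}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Sections~\ref{sec:indefinite} and~\ref{sec:finite} prove Theorems~\ref{thm:converse} and~\ref{thm:finite}. Section~\ref{sec:examples} gives examples marking the limits of these results.

\section{Background and first reductions}\label{sec:background}

\subsection{Walls and alcoves}

See \cite{AB,BB,Hum} for the standard facts about Coxeter groups used here. Each reflection $t$ has a \emph{wall}, which divides $W$ into two \emph{half-spaces} according to whether $\ell(tw)<\ell(w)$. The distance between two elements is the number of walls separating them. By a theorem of Tits, the convex sets are exactly the intersections of half-spaces.

An irreducible affine Coxeter group acts on a Euclidean space $V$, and we write $r=\dim V$. Its walls are hyperplanes, forming at most $2r^2$ equally spaced parallel families. Its elements correspond to the alcoves, which are congruent simplices. The closed alcoves of $C$ form a convex polytope $Q$. We write $\PP$ and $\E$ for probability and expectation with respect to a uniform point $p\in Q$. Thus $\delta_C(t)$ is the probability that $p$ lies on one side of the wall of $t$.

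\subsection{Log-concavity}

A nonconstant affine function of $p$ has a log-concave density. Hence there is an absolute constant $c_0\geq1$ such that, for every nonzero affine function $Y$ and every $s>0$,
\begin{equation}\label{eq:lc}
\PP(|Y|\leq s\,\E|Y|)\leq c_0s,
\qquad
\PP(|Y|\geq s\,\E|Y|)\leq c_0e^{-s/c_0};
\end{equation}
see \cite[\S5]{LV} and \cite[Lemma 4.4]{AK1}. The second inequality gives $\E Y^2=O((\E|Y|)^2)$, and it gives
\begin{equation}\label{eq:max}
\E\max_{i\leq m}|Y_i|=O\Big(\log(2m)\max_{i\leq m}\E|Y_i|\Big)
\end{equation}
for affine functions $Y_1,\ldots,Y_m$. All implied constants in this paper are absolute and effective.

\subsection{Reduction to the classical affine types}\label{sec:reduction}

Until the proof of Theorem~\ref{thm:main} is complete, we fix $0<\eps\leq\frac1{10}$ and assume that
\begin{equation}\label{eq:assume}
b(C)<\tfrac12-\eps.
\end{equation}
Call a number \emph{moderate} if it is at most $\exp(O(\eps^{-3}\log(1/\eps)))$. We must show that $\rho(C)$ is moderate.

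A convex subset of a product is a product of convex sets, and both $b$ and $\rho$ are maxima over the non-singleton factors. So we may assume that $W$ is irreducible. In types $H_3$ and $H_4$ we have $\rho(C)\leq60$. In a finite dihedral group, \eqref{eq:assume} forces $C$ to be a path with fewer than $1/\eps$ vertices. A finite Weyl group is a standard parabolic subgroup of its affine Weyl group, and this inclusion preserves convexity, $b$, and $\rho$. So we may assume that $W$ is affine.

\begin{lemma}\label{lem:lowrank}
The width of $Q$ across any family of parallel walls is at most $r/(2\eps)$ times the spacing of the family. Consequently $\rho(C)=O(r^3/\eps)$.
\end{lemma}
\begin{proof}
Let the family be $\{Y=k\}$, $k\in\Z$, and let $\lambda$ be the length of the interval $Y(Q)$. The polytope $Q$ contains the convex hull of any level set of $Y$ in $Q$ together with two points where $Y$ is extremal. Therefore the density of $Y$ is at most $r/\lambda$. If $k$ is an integer nearest to the median of $Y$, then $\eps<|\PP(Y<k)-\frac12|\leq r/(2\lambda)$. This proves the first claim.

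It follows that $O(r^3/\eps)$ walls cut $C$, which bounds the diameter of $C$. Every wall cutting $C$ separates two adjacent elements of $C$, so $\rho(C)$ is at most one more than twice the diameter.
\end{proof}

We may therefore assume that $W$ has type $\widetilde A_{n-1}$, $\widetilde B_n$, $\widetilde C_n$, or $\widetilde D_n$, and that \emph{$n$ exceeds any moderate number that we need}.

\subsection{Particles}

We describe these four families by a set $X$ of affine functions on $V$, called \emph{particles}, together with a group $\Gamma$ acting on $X$.
\begin{itemize}
\item In type $\widetilde A_{n-1}$, let $V=\{p\in\R^n\mid\sum p_i=0\}$, $L=n-1$, and $X=\{p_i+kL\mid 1\leq i\leq n,\ k\in\Z\}$. The group $\Gamma$ consists of the maps $x\mapsto x+kL$.
\item In the other types, let $V=\R^n$, $L=2n$, and $X=\{\pm p_i+kL\mid 1\leq i\leq n,\ k\in\Z\}$. The group $\Gamma$ consists of the maps $x\mapsto\pm x+kL$.
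\end{itemize}
The index $i$ is the \emph{label} of the particle. Two distinct particles with the same label are \emph{translates} if their difference is constant, and \emph{mirror images} if their sum is constant.

After scaling, every wall of $W$ has the form $\{x=y\}$ with $x,y\in X$, and $\{x=y\}$ is a wall whenever $x$ and $y$ have different labels. So \eqref{eq:assume} gives
\begin{equation}\label{eq:unbalanced}
|\PP(x<y)-\tfrac12|>\eps\quad\text{for distinct $x,y$ which are not mirror images.}
\end{equation}

The hyperplanes $\{x=y\}$ divide $V$ into congruent simplices, which we call \emph{cells}. They are the alcoves of type $\widetilde A_{n-1}$ or $\widetilde C_n$, and $Q$ is a union of closed cells. On each cell the particles are totally ordered by their values.

Write $x\prec y$ if $x<y$ throughout the interior of $Q$. Two particles are incomparable in this partial order exactly when $\{x=y\}$ is a hyperplane meeting the interior of $Q$. Set
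\[
h(x)=\E x,\qquad d(x,y)=\E|x-y|,\qquad B(x,R)=\{y\in X\mid d(x,y)\leq R\}.
\]
Then $d$ is a metric and $d(x,y)\geq|h(x)-h(y)|$, with equality for comparable particles. In particular, balls are finite.

Fix a \emph{reference cell} whose closure contains the centroid of $Q$. It lies in $Q$. Let $\kappa:X\to\Z$ be a bijection listing the particles in their order on this cell. Thus $x\prec y$ implies $\kappa(x)<\kappa(y)$, which in turn implies $h(x)\leq h(y)$. On any cell, let $\inv(x)$ be the number of particles whose order relative to $x$ differs from that on the reference cell, and define the \emph{position} of $x$ by
\[
\sigma(x)=\kappa(x)+|\{y\mid\kappa(y)>\kappa(x),\ y<x\}|-|\{y\mid\kappa(y)<\kappa(x),\ y>x\}|.
\]
Clearly $|\sigma(x)-\kappa(x)|\leq\inv(x)$.

\begin{lemma}\label{lem:cells}
\leavevmode
\begin{itemize}
\item[(a)] On each cell, $\sigma$ is an order-preserving bijection $X\to\Z$. For every $k$, there are as many particles with $\kappa\leq k<\sigma$ as with $\sigma\leq k<\kappa$.
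\item[(b)] There is a partition of $\Z$ into \emph{blocks} of $n$ consecutive integers such that, on every cell, the particles with positions in one block have distinct labels.
\item[(c)] The mean of $|x-y|$ over a cell lies between $\frac12|\sigma(x)-\sigma(y)|$ and $2|\sigma(x)-\sigma(y)|$. In particular $d(x,y)\geq\frac12$ for $x\neq y$.
\end{itemize}
\end{lemma}
\begin{proof}
In type $\widetilde A_{n-1}$, the barycentric coordinates on a cell are the $n$ gaps between consecutive particles in one period, divided by $L$. In the other types, the $n$ particles with values in $(0,n)$ cut that interval into $n+1$ pieces. The lengths of these pieces, divided by $n$, are the barycentric coordinates, and each gap is an inner piece or twice an outer piece. So every gap has mean in $[\frac12,2]$, which proves (c).

This description also shows that crossing a facet of a cell exchanges the members of each pair in one $\Gamma$-orbit of disjoint consecutive pairs. Such a move swaps their positions and changes no others. It preserves (a), and it does not change which pairs of positions carry equal labels. Both (a) and (b) hold on the reference cell, so they hold on every cell.
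\end{proof}

\section{A flow on the facets}\label{sec:flow}

An \emph{edge} is a pair $(y,z)$ with $y\prec z$ such that $F=Q\cap\{y=z\}$ is a facet of $Q$. The group $\Gamma$ acts on edges, with the maps $x\mapsto-x+kL$ reversing their direction. The orbits correspond to the facets of $Q$. Define
\[
g(y,z)=\frac{\Vol_{r-1}(F)}{\Vol_r(Q)\,\|\nabla(z-y)\|},
\]
which is the density of $z-y$ at $0$. The \emph{flow} on the edge is $f(y,z)=2g(y,z)$ if $y$ and $z$ are mirror images, and $f(y,z)=g(y,z)$ otherwise.

This is a geometric version of the flow which Sidorenko \cite{Sid} defined on the Hasse diagram of a poset; see also \cite{EHS}.

\begin{prop}\label{prop:flow}
\leavevmode
\begin{itemize}
\item[(a)] The flow into a particle $x$ equals the flow out of it. This common value is at least $1/(4d(x,y))$ for any $y$ such that $x-y$ is not constant.
\item[(b)] Suppose that $I\subseteq X$ contains all particles with $h$ sufficiently small and none with $h$ sufficiently large. Then the net flow out of $I$ is $1$.
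\item[(c)] If $E$ is a nonempty set of edges from distinct orbits, then
\[
\sum_{(y,z)\in E}g(y,z)\leq\Big(\E\min_{(y,z)\in E}(z-y)\Big)^{-1}.
\]
\end{itemize}
\end{prop}
\begin{proof}
(a) If $x=\pm p_i+kL$, let $v$ be the orthogonal projection of $\pm e_i$ to $V$. For an edge $(y,z)$ with facet $F$ and inward unit normal $\nu$, we have
\[
g(y,z)\,\partial_v(z-y)=\frac{\Vol_{r-1}(F)\langle v,\nu\rangle}{\Vol_r(Q)}.
\]
The derivative $\partial_v(z-y)$ is positive exactly when the orbit of $(y,z)$ contains an edge ending at $x$. That edge is then unique, and the derivative is $2$ for mirror images and $1$ otherwise. The facets with $\langle v,\nu\rangle>0$ project to a tiling of the projection $Q'$ of $Q$ along $v$. So the flow into $x$ is
\[
\frac{\|v\|\Vol_{r-1}(Q')}{\Vol_r(Q)}=\E\frac1\lambda,
\]
where $\lambda(p)$ is the length of the interval $\{s\mid p+sv\in Q\}$. The facets with $\langle v,\nu\rangle<0$ give the same value for the flow out of $x$.

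On a chord of $Q$ parallel to $v$, the function $x-y$ is uniformly distributed on an interval of length $\lambda$ or $2\lambda$. Hence $d(x,y)\geq\frac14\E\lambda$, and the bound follows from $\E(1/\lambda)\geq1/\E\lambda$.

(b) Any two such sets differ by finitely many particles. By (a), they have the same net outflow $\Phi$. Take $I=\{x\mid h(x)<s\}$ and integrate over $s\in[0,L]$ to obtain
\[
\Phi L=\sum f(y,z)(h(z)-h(y)),
\]
where the sum is over edges modulo translation. Now $g(y,z)(h(z)-h(y))$ is $r$ times the fraction of $Q$ occupied by the pyramid over $F$ with apex at the centroid. Each facet contributes this quantity once in type $\widetilde A$, where $L=r$, and twice in the other types, where $L=2r$. The pyramids tile $Q$, so $\Phi=1$.

(c) The function $Z=\min_E(z-y)$ is concave and positive on the interior of $Q$. By the Brunn--Minkowski inequality, $G(s)=\PP(Z>s)$ is log-concave. We have $G(0)=1$. Since the facets involved are distinct, the right derivative of $G$ at $0$ is $-\sum_Eg$. Therefore $G(s)\leq\exp(-s\sum_Eg)$ for $s\geq0$, and integrating gives the claim.
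\end{proof}

\section{The finite and affine case}\label{sec:main}

\subsection{A doubling property}

For posets, the next lemma without the explicit constant is due to Aires \cite{Aires}, who derives it from a selection theorem in the style of Koml\'os \cite{AK1,Komlos}. We give a direct proof.

\begin{lemma}\label{lem:doubling}
There is an integer $K$ with $3\leq K\leq\exp(O(\eps^{-3}))$ such that every ball $B(o,R)$ is covered by at most $K$ balls of radius $R/2$ with centers in $B(o,R)$.
\end{lemma}
\begin{proof}
It suffices to bound the size of a set $T_0\subseteq B(o,R)$ whose pairwise distances exceed $R/2$. After discarding at most half of $T_0$, we may assume that the sign in $\pm p_i+kL$ is the same for all its elements. Then \eqref{eq:unbalanced} applies to every pair in $T_0$.

Let $\tau=\eps R/(4c_0)$. For $x\in T_0$, define functions on $Q\times\R$ by
\[
u_x(p,s)=\mathbf 1[x(p)<s]-\mathbf 1[o(p)<s],
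\qquad
v_x(p,s)=\frac1{2\tau}\mathbf 1[|s-x(p)|<\tau].
\]
In $L^2(\PP\times ds)$ we have $\|u_x\|^2=d(x,o)\leq R$ and $\|v_x\|^2=1/(2\tau)$. The quantity
\[
\phi_y(x)=\E\,\frac1{2\tau}\int_{y-\tau}^{y+\tau}\mathbf 1[x<s]\,ds
\]
differs from $\langle u_x,v_y\rangle$ by a term depending only on $y$. We have $\phi_y(y)=\frac12$, and for distinct $x,y\in T_0$, \eqref{eq:lc} gives
\[
|\phi_y(x)-\PP(x<y)|\leq\PP(|x-y|<\tau)\leq\eps/2.
\]

For $T\subseteq T_0$, let $\bar u(T)$ be the average of $u_x$ over $x\in T$, and let $\Var(T)$ be the average of $\|u_x-\bar u(T)\|^2$. Suppose that $|T|\geq4$, and consider the tournament on $T$ with $x\to y$ when $\PP(x<y)>\frac12$. Fewer than $|T|/4+1$ vertices have out-degree less than $|T|/8$, and the same holds for in-degree. So some $y$ has both degrees at least $|T|/8$.

Let $T'=\{x\in T\mid y\to x\}$ and $T''=T\setminus T'$. Then $\phi_y\leq\frac12-\frac\eps2$ on $T'$ and $\phi_y\geq\frac12$ on $T''$. By Cauchy--Schwarz,
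\[
\|\bar u(T')-\bar u(T'')\|^2\geq 2\tau(\eps/2)^2=\frac{\eps^3R}{8c_0}.
\]
With $a=|T'|/|T|\in[\frac18,\frac78]$, we have
\[
\Var(T)=a\Var(T')+(1-a)\Var(T'')+a(1-a)\|\bar u(T')-\bar u(T'')\|^2.
\]
So one of the two parts has variance at most $\Var(T)-\eps^3R/(80c_0)$, and it has at least $|T|/8$ elements. Since $\Var(T_0)\leq R$, we can pass to such a part at most $80c_0\eps^{-3}$ times. Hence $|T_0|\leq4\cdot8^{80c_0\eps^{-3}}$.
\end{proof}

The following consequence is a standard chaining argument.

\begin{lemma}\label{lem:chaining}
There is an absolute constant $c_1\geq1$ such that, for every ball,
\[
\E\max_{x\in B(o,R)}|x-o|\leq c_1R\log K.
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:doubling} repeatedly, starting from $X_0=\{o\}$. We obtain sets $X_j$ of size at most $K^j$ such that the balls of radius $2^{-j}R$ about $X_j$ cover $B(o,R)$, and each point of $X_{j+1}$ has a parent in $X_j$ within distance $2^{-j}R$. Once $2^{-j}R<\frac12$, we have $B(o,R)\subseteq X_j$. By \eqref{eq:max}, the largest absolute difference between a point of $X_{j+1}$ and its parent has expectation $O((j+1)2^{-j}R\log K)$. Sum over $j$.
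\end{proof}

\subsection{Long edges carry little flow}

Set $\eta=\eps^2/(4c_0)$. Given a particle $x$, call an edge $(y,z)$ \emph{$x$-long} if
\[
d(y,z)\geq\eta\max(d(x,y),d(x,z)).
\]
Edges incident to $x$ are $x$-long. Also set
\[
I(x)=\{y\in X\mid\PP(y<x)>\tfrac12\}.
\]
Since $Q$ is bounded, Proposition~\ref{prop:flow}(b) applies to this set.

\begin{lemma}\label{lem:cut}
Every edge leaving $I(x)$ is $x$-long.
\end{lemma}
\begin{proof}
Let $(y,z)$ be an edge with $y\in I(x)$ and $z\notin I(x)$. We may assume that $z\neq x$. Since $z-y$ is not constant, $y$ and $z$ are not both mirror images of $x$. So \eqref{eq:unbalanced} gives
\[
\PP(y<x<z)=\PP(y<x)-\PP(z<x)>\eps.
\]
On this event, $|x-y|$ and $|x-z|$ are both at most $z-y$. Let $y'\in\{y,z\}$ be the end farther from $x$, let $R=d(x,y')$, and let $s=\eps R/(2c_0)$. By \eqref{eq:lc} and Markov's inequality,
\[
\eps<\PP(|x-y'|\leq s)+\PP(z-y>s)\leq\frac\eps2+\frac{d(y,z)}{s}.
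\]
Hence $d(y,z)\geq\eta R$.
\end{proof}

\begin{prop}\label{prop:long}
There is a moderate $K_1\geq1$ such that, for every $x\in X$ and $D\geq1$, the $x$-long edges not contained in $B(x,D)$ carry total flow at most
\[
K_1\Big(\frac1D+\frac1{\sqrt n}\Big).
\]
\end{prop}
\begin{proof}
Let $E_R$ be the set of edges $(y,z)$ contained in $B(x,R)$ with $d(y,z)\geq\eta R/2$. Put $\theta=\eta/(16c_1\log K)$. By Lemma~\ref{lem:doubling}, we can cover $B(x,R)$ by at most $K^{\lceil\log_2(1/\theta)\rceil}$ balls of radius $\theta R$. This number is moderate, because $1/\theta=O(\eps^{-5})$.

Fix two balls $B(o,\theta R)$ and $B(o',\theta R)$ of the cover. Let $E$ consist of the edges in $E_R$ from the first to the second, and suppose that $(y_0,z_0)\in E$. At every point of $Q$,
\[
\min_{(y,z)\in E}(z-y)\geq z_0-y_0-2\max_{y\in B(o,\theta R)}|y-o|-2\max_{z\in B(o',\theta R)}|z-o'|.
\]
By Lemma~\ref{lem:chaining}, the right side has expectation at least
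\[
\frac{\eta R}2-4c_1\theta R\log K=\frac{\eta R}4.
\]
By Proposition~\ref{prop:flow}(c), the sum of $g$ over the orbits meeting $E$ is at most $4/(\eta R)$. Each orbit has at most $2(2R/L+1)$ edges in $B(x,R)$, since translation changes $h$ by a multiple of $L$. Summing over pairs of balls, we find that the flow on $E_R$ is at most a moderate multiple of $1/R+1/L$.

An $x$-long edge not contained in $B(x,D)$ belongs to $E_R$ for one of the values $R=2D,4D,8D,\ldots$. Moreover, every edge has $d(y,z)\leq rL/\eps$. Indeed, $z-y$ vanishes somewhere on $Q$, and Lemma~\ref{lem:lowrank} bounds its variation; for mirror images, use $2p_i=(p_i+p_j)+(p_i-p_j)$. So only $O(\log(n/\eps))$ of these sets $E_R$ are nonempty. The terms $1/R$ sum to at most $1/D$, and the terms $1/L$ sum to $O(\log(1/\eps)/\sqrt n)$.
\end{proof}

\begin{lemma}\label{lem:near}
There are moderate numbers $D_0$ and $D_1$ with the following properties.
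\begin{itemize}
\item[(a)] For all $x,y\in X$, there are $x'\in B(x,D_0)$ and $y'\in B(y,D_0)$ which are comparable or equal.
\item[(b)] For every $x\in X$, there are $x^-,x^+\in B(x,D_1)$ with $x^-\prec x\prec x^+$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $D_0=8K_1$ and $D_1=16K_1D_0$. We may assume that $n\geq D_1^2$.

Choose $s>0$ so that both $I(x)$ and $I(y)$ contain $\{h<-s\}$ and avoid $\{h>s\}$. Contracting these two sets to a source and a sink leaves a finite acyclic network. By Proposition~\ref{prop:flow}, it carries a flow of value $1$. By path decomposition, there is a random directed path from source to sink which uses each edge with probability equal to its flow.

This path always contains an edge leaving $I(x)$. By Lemma~\ref{lem:cut} and Proposition~\ref{prop:long}, it contains an edge inside $B(x,D_0)$ with probability at least $\frac34$. The same holds for $y$, so some path does both. Particles on a directed path are comparable, and (a) follows.

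An edge inside $B(x,D_0)$ has an end $z$ such that $x-z$ is not constant. By Proposition~\ref{prop:flow}(a), the flow into $x$ and the flow out of $x$ are both at least $1/(4D_0)$. By Proposition~\ref{prop:long}, the edges at $x$ not contained in $B(x,D_1)$ carry at most $1/(8D_0)$. This proves (b).
\end{proof}

\subsection{Particles stay near their reference positions}

\begin{prop}\label{prop:rigid}
There are moderate positive integers $K_2$ and $K_3$ with the following properties.
\begin{itemize}
\item[(a)] For every $k\in\Z$, the symmetric difference of $\{x\mid\sigma(x)\leq k\}$ and $\{x\mid\kappa(x)\leq k\}$ has expected size at most $2K_2$.
\item[(b)] For every $x\in X$, there are $x^-\prec x\prec x^+$ with $|\kappa(x^\pm)-\kappa(x)|\leq K_3$.
\end{itemize}
\end{prop}
\begin{proof}
Write $a_+=\max(a,0)$. Suppose that $\kappa(x)<\kappa(y)$, and take $x',y'$ from Lemma~\ref{lem:near}(a). Then
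\[
(x-y)_+\leq|x-x'|+|y-y'|+(x'-y')_+.
\]
The last term vanishes unless $y'\prec x'$. In that case $d(x',y')=h(x')-h(y')\leq2D_0$, because $h(x)\leq h(y)$. So each term has second moment $O(D_0^2)$. By Lemma~\ref{lem:cells}(c) and Jensen's inequality on each cell,
\begin{equation}\label{eq:second}
\E\big[(\sigma(x)-\sigma(y))_+^2\big]=O(D_0^2)\qquad\text{whenever }\kappa(x)\leq\kappa(y).
\end{equation}

Now let $\kappa(y)-\kappa(x)=j\geq1$, and let $z$ run over the $j+1$ particles with $\kappa(x)\leq\kappa(z)\leq\kappa(y)$. Their positions are distinct integers. So on the event $y<x$ we have
\[
\frac{j^3}{12}\leq\sum_z(\sigma(z)-\sigma(x))^2\leq\sum_z\Big((\sigma(x)-\sigma(z))_+^2+(\sigma(z)-\sigma(y))_+^2\Big).
\]
By \eqref{eq:second} and Markov's inequality, $\PP(y<x)=O(D_0^2/j^2)$. Summing over $j$ gives a moderate integer $K_2$ with $\E\inv(x)\leq K_2$ for all $x$.

For (a), let $\kappa(x)=k$. If $\sigma(x)\leq k$, then every particle with $\kappa\leq k<\sigma$ is counted by $\inv(x)$. If $\sigma(x)>k$, the same is true of every particle with $\sigma\leq k<\kappa$. These two sets have equal size by Lemma~\ref{lem:cells}(a). So the symmetric difference has size at most $2\inv(x)$.

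For (b), take $x^\pm$ from Lemma~\ref{lem:near}(b). By Lemma~\ref{lem:cells}(c),
\[
|\kappa(x^\pm)-\kappa(x)|\leq\E|\sigma(x^\pm)-\sigma(x)|+2K_2\leq2D_1+2K_2.\qedhere
\]
\end{proof}

\subsection{Bounding the range}

It remains to exclude pairs which are far apart and incomparable, although very rarely inverted. The argument is a discrete convexity argument of the kind used by Aires and Kahn \cite{AK2} for posets of width two.

\begin{prop}\label{prop:range}
There is a moderate $M$ such that $|\kappa(x)-\kappa(y)|<M$ whenever $x$ and $y$ are incomparable.
\end{prop}
\begin{proof}
Set
\[
K_4=2(32K_2+1)^2,\qquad K_5=16K_2+2K_4,\qquad m=8K_3K_4(2K_5+1),
\]
and let $M=2m(m+2)$. We may assume that $n\geq M$. Suppose that $x$ and $y$ are incomparable and $\kappa(y)-\kappa(x)\geq M$. Then $[\kappa(x),\kappa(y)]$ contains consecutive intervals $J_1,\ldots,J_{m+2}$, each of $m$ integers, which all lie in one block.

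Let $U=\{z\mid x\preceq z\}$, and put
\[
\nu_i=|\{z\in U\mid\kappa(z)\in J_i\}|,\qquad N_i=|\{z\in U\mid\sigma(z)\in J_i\}|.
\]
Iterating Proposition~\ref{prop:rigid}(b) gives a chain ascending from $x$, which lies in $U$, and a chain descending from $y$, which avoids $U$. Hence
\begin{equation}\label{eq:dense}
\nu_i\geq m/K_3,\qquad m-\nu_i\geq m/K_3.
\end{equation}
The $m+2$ integers $\nu_i$ lie in $[0,m]$, so we can fix $i$ with $\nu_{i+1}\leq\nu_i$. Write $P(a,a')=\PP(N_i=a,\ N_{i+1}=a')$. We claim that
\begin{equation}\label{eq:lym}
(a'+1)(m-a+1)\,P(a-1,a'+1)\geq a(m-a')\,P(a,a').
\end{equation}

Let $J=J_i\cup J_{i+1}$, and define the \emph{pattern} of a cell to be $\sigma(U)\cap J$. Call two cells equivalent if they differ by a rearrangement of the particles with positions in $J$, extended $\Gamma$-equivariantly, which preserves the order of those in $U$ and the order of those not in $U$. Within an equivalence class, a cell is determined by its pattern.

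Consider a cell of $Q$ and positions $j,j+1\in J$ such that $j$ is in the pattern and $j+1$ is not. Since $U$ is closed upward, the two particles at these positions are incomparable. The facet on which they agree therefore does not lie in the boundary of $Q$, and the cell across it belongs to $Q$. As $J$ lies in one block, crossing this facet affects no other position in $J$. So, within each class, the patterns of the cells of $Q$ are closed under moving an element up by one to a vacant position. By iteration, they are closed under replacing an element by any larger vacant position.

A pattern with counts $(a,a')$ admits $a(m-a')$ replacements from $J_i$ to $J_{i+1}$. A pattern with counts $(a-1,a'+1)$ arises from at most $(a'+1)(m-a+1)$ such replacements. All cells have the same volume, so \eqref{eq:lym} follows.

By Proposition~\ref{prop:rigid}(a), both $\E|N_i-\nu_i|$ and $\E|N_{i+1}-\nu_{i+1}|$ are at most $4K_2$. With probability at least $\frac12$, both deviations are at most $16K_2$. So some pair $(a_0,a_0')$ with these bounds on its deviations has $P(a_0,a_0')\geq1/K_4$.

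If $|a-\nu_i|\leq K_5$ and $|a'-\nu_{i+1}|\leq K_5$, then $\nu_{i+1}\leq\nu_i$ and \eqref{eq:dense} give
\[
\frac{a}{a'+1}\cdot\frac{m-a'}{m-a+1}
\geq\frac{\nu_i-K_5}{\nu_i+K_5+1}\cdot\frac{m-\nu_i-K_5}{m-\nu_i+K_5+1}
\geq1-\frac1{4K_4}.
\]
Applying \eqref{eq:lym} repeatedly, we get $P(a_0-j,a_0'+j)\geq1/(2K_4)$ for $j=0,1,\ldots,2K_4$. These events are disjoint and their probabilities sum to more than $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w\in C$, and let $t$ cut $C$. The wall of $t$ is $\{x=y\}$ for some incomparable $x$ and $y$. Take a point $p$ in an open cell inside the alcove of $w$. Every particle between $x$ and $y$ at $p$ is incomparable to at least one of them. By Proposition~\ref{prop:range}, there are at most $4M$ such particles.

Passing from $p$ to $tp$ exchanges the values of $\gamma x$ and $\gamma y$ for each $\gamma\in\Gamma$, and fixes all other values. So every particle moves by $O(M)$ places. Up to the action of $\Gamma$, a pair whose order changes consists of $x$ or $y$ and a particle within $O(M)$ places of it. Hence $O(M)$ walls separate $w$ from $tw$.

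Thus \eqref{eq:assume} implies that $\rho(C)$ is moderate, which is the contrapositive of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first statement is Theorem~\ref{thm:main} with $\eps=\frac1{10}$. For the second, suppose that $\rho(C)<\rho_0$, and translate $C$ so that it contains the identity. Then every reflection cutting $C$ has length less than $\rho_0$. A reflection has connected support in the Coxeter diagram, and the degrees in this diagram are at most $3$. So there are $O(|S|)$ such reflections. An element of $C$ is determined by the side on which it lies for each of their walls, and therefore $|C|\leq2^{O(|S|)}$.
\end{proof}

\section{The indefinite case}\label{sec:indefinite}

In this section $W$ is irreducible and neither finite nor affine. We prove Theorem~\ref{thm:converse} by constructing convex tripods with three arms of equal size.

Let $(\cdot,\cdot)$ be the bilinear form of the geometric representation, so that $(\alpha,\alpha)=1$ for every root. A wall \emph{cuts} a subset of $W$ if the subset meets both of its half-spaces. It \emph{crosses} another wall if it cuts both half-spaces of that wall. We use the following standard facts \cite{AB,BB,BH}.
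\begin{itemize}
\item The walls of roots $\alpha$ and $\gamma$ cross if and only if $|(\alpha,\gamma)|<1$.
\item On pairs of roots, the form takes only finitely many values in $(-1,1)$.
\end{itemize}

The next lemma belongs to the theory of strongly separated walls of Caprace and Sageev \cite{CS}; see Caprace and Hume \cite[\S5]{CH} for Coxeter groups. We include a direct proof.

\begin{lemma}\label{lem:separated}
There are $g\in W$ and a half-space $\h_0$ such that the half-spaces $\h_j=g^j\h_0$, $j\in\Z$, are strictly decreasing, and no wall cuts both $\h_{j+1}$ and $W\setminus\h_j$ for any $j$.
\end{lemma}
\begin{proof}
We first find roots with $|(\alpha,\alpha')|>1$. If there were none, the roots would form a bounded spanning set of the quotient of the representation by the radical of the form. Then $W$ would preserve an inner product $\langle\cdot,\cdot\rangle$ on this quotient. Invariance under a simple reflection $s$ gives $\langle\alpha_s,\cdot\rangle=\langle\alpha_s,\alpha_s\rangle(\alpha_s,\cdot)$. Since the diagram is connected, the two forms would be proportional. The form $(\cdot,\cdot)$ would then be positive semidefinite, and $W$ would be finite or affine.

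Among all such pairs, choose $\alpha,\alpha'$ so that the span $E$ of the roots orthogonal to both has least dimension. Let $g=s_\alpha s_{\alpha'}$. The walls of $\alpha$ and $\alpha'$ bound disjoint half-spaces $\h_0$ and $\h'$, and $g\h_0\subseteq s_\alpha\h'\subseteq\h_0$. On the plane spanned by $\alpha$ and $\alpha'$, the element $g$ has eigenvalues $\lambda^{\pm1}$ with $\lambda>1$, and $\alpha,g\alpha$ is a basis. So the half-spaces $\h_j=g^j\h_0$ are strictly decreasing, with empty intersection and with union $W$. Let $H_j$ be the wall of $\h_j$.

For any wall, the set of $j$ such that it crosses $H_j$ is an interval. For a root $\gamma$, the sequence $a_j=(\gamma,g^j\alpha)$ is a linear combination of $\lambda^j$ and $\lambda^{-j}$. If $|a_j|<1$ on a long enough interval, then some pair $(a_j,a_{j+1})$ repeats, so the sequence is periodic and hence zero. Thus there is $k\geq1$ such that
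\begin{equation}\label{eq:grid}
\text{if the wall of $\gamma$ crosses $H_j$ and $H_{j+k}$, then }(\gamma,\alpha)=(\gamma,\alpha')=0.
\end{equation}
It now suffices to show that $E=0$, for then $g^k$ has the required property.

Suppose that a root $\gamma$ is orthogonal to $\alpha$ and $\alpha'$. There is a root $\mu$ orthogonal to neither $\alpha$ nor $\gamma$. To see this, join two roots when they are not orthogonal. The resulting graph is connected. A shortest path in it cannot contain four consecutive vertices $\mu_0,\mu_1,\mu_2,\mu_3$, because $s_{\mu_1}\mu_2$ would be adjacent to both $\mu_0$ and $\mu_3$.

By \eqref{eq:grid}, the wall of $\mu$ crosses only finitely many $H_j$. For all sufficiently negative $j$ it cuts $\h_j$, so one of its half-spaces lies in $\h_j$. Also $|(\mu,g^j\alpha)|\geq1$ for these $j$, which forces $|(\mu,g^j\alpha)|\to\infty$ as $j\to-\infty$. Hence, for large $i$, we have $|(\alpha,g^i\mu)|>1$, and one half-space of $g^i\mu$ lies in $\h_k$.

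The wall of a root orthogonal to $\alpha$ and $g^i\mu$ crosses both of their walls. It therefore cuts $W\setminus\h_0$ and $\h_k$, and by \eqref{eq:grid} the root lies in $E$. But $\gamma\in E$ is fixed by $g$, so it is not orthogonal to $g^i\mu$. Thus the roots orthogonal to $\alpha$ and $g^i\mu$ span a proper subspace of $E$, contrary to our choice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Take $g$ and $\h_j$ from Lemma~\ref{lem:separated}. Any given wall cuts $W\setminus\h_j$ for large $j$, and so does not cut $\h_{j+1}$. After reindexing, we may therefore assume that no wall from a prescribed finite set cuts $\h_0$.

We claim that there are $u_1,u_2,u_3\in W$ such that the sets $u_i\h_0$ are pairwise disjoint. If two simple reflections generate a finite group, arrange that no wall of this group cuts $\h_0$. The group has order at least four and freely permutes the sectors between its walls, so the claim follows. Otherwise $|S|\geq3$ and the half-spaces $\h^s=\{w\mid\ell(sw)<\ell(w)\}$, $s\in S$, are pairwise disjoint. Arrange that none of their walls cuts $\h_0$. Then $\h_0$ avoids two of them, say $\h^s$ and $\h^{s'}$. Since $s\h_0\subseteq\h^s$ and $s'\h_0\subseteq\h^{s'}$, we can take $1,s,s'$.

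Fix $w\in\h_0$ and put $w_N=g^Nw\in\h_N$. For $N\geq2$, let $C_N$ be the convex hull
\[
C_N=\conv(u_1w_N,u_2w_N,u_3w_N).
\]
It is finite, since only finitely many walls cut it. Call the three sets $C_N\cap u_i\h_1$ the \emph{arms}, and call the rest of $C_N$ the \emph{core}.

The arms have equal size. Indeed, let $Y$ be any nonempty subset of $W\setminus\h_0$. An element $z\in\h_1$ lies outside $\conv(Y\cup\{w_N\})$ exactly when some wall separates $z$ from $w_N$ and from all of $Y$. A wall separating $z$ from $w_N$ cuts $\h_1$, so it does not cut $W\setminus\h_0$. Hence $\conv(Y\cup\{w_N\})\cap\h_1$ does not depend on $Y$, and each arm is a translate of this set. Its size $m_N$ is at least $N$, since it contains part of a path from $\h_N$ to $W\setminus\h_0$. Similarly $\rho(C_N)\geq N$, because the wall of $u_1\h_0$ cuts $C_N$.

The core has bounded size. A wall cutting the core also cuts $C_N$, so it separates some $u_iw_N$ from some $u_jw_N$. It cuts the complements of $u_i\h_1$ and $u_j\h_1$, so it cuts neither $u_i\h_2$ nor $u_j\h_2$. It therefore separates $u_iw_2$ from $u_jw_2$. The number of such walls is independent of $N$, so the size of the core is at most some constant $m$.

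Finally, every wall has two whole arms on one side. If it cuts no arm, this is the pigeonhole principle. If it cuts the $i$th arm, then it does not cut $W\setminus u_i\h_0$, which contains the other two. On the other hand, the wall of $u_1\h_1$ separates one arm from the rest of $C_N$. So, for large $N$,
\[
\frac{m_N}{3m_N+m}\leq b(C_N)\leq\frac{m_N+m}{3m_N},
\]
and both bounds tend to $\frac13$.
\end{proof}

\section{Reduction to bounded rank}\label{sec:finite}

When the range is bounded, each probability $\delta_C(t)$ depends only weakly on the distant parts of $C$. For posets this idea goes back to Brightwell \cite{Bri}. We combine it with Theorem~\ref{thm:main} and a pumping argument.

Write the elements of a group of type $A_{n-1}$, $B_n$, or $D_n$ as words $w_1\cdots w_n$. In types $B$ and $D$ the letters carry signs, and the special generator acts at the start of the word. There is a wall $(i,j)$ for each $1\leq i<j\leq n$. In types $B$ and $D$ there are also walls $(-i,j)$, with $i\leq j$ and $i<j$ respectively. Each wall records the order of its two letters in the doubled word $(-w_n)\cdots(-w_1)w_1\cdots w_n$.

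For a set $A$ of walls, let $W^A$ be the convex set of elements separated from the identity only by walls in $A$. Call $A$ \emph{$D$-banded} if $j-i<D$ for all $(i,j)\in A$, and $j\leq D$ for all $(-i,j)\in A$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Since $\beta_2=\frac13$, it suffices to show the following for all large $m$: if $b(C)<\frac13$, then there is a convex set $C'$ in rank $2^{O(m)}$ with $b(C')\leq b(C)+e^{-\Omega(m)}$.

We may assume that $W$ is irreducible of type $A$, $B$, or $D$, and that $C$ contains the identity. Then $C=W^A$, where $A$ is the set of walls cutting $C$. By Corollary~\ref{cor:main}, the corresponding reflections have length less than $\rho_0$. So $A$ is $D$-banded for an absolute constant $D$.

We first show that probabilities in $W^A$ are local, for any $D$-banded $A$. In a word of $W^A$, all letters $j>D$ have positive sign, and $\pm i$ precedes $j$ whenever $j-i\geq D$. So the letter $\pm j$ is within $D$ places of position $j$. Let $P$ be the partial order on $\{D+1,\ldots,n\}$ generated by the pairs $i<j$ with $(i,j)\notin A$.

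For $k\geq2D$, the first $k$ letters are, up to sign, $1,\ldots,D$ together with an order ideal $J$ of $P$ of size $k-D$. The remaining letters form an arbitrary linear extension of $P\setminus J$. Let $x_k(J)$ and $y_k(J)$ count the possible prefixes and suffixes. Then
\[
x_{k+2D}=x_kM_k,\qquad y_k=M_k\,y_{k+2D},
\]
where $M_k(J,J')$ is the number of linear extensions of $J'\setminus J$. Every ideal of size $k-D$ contains all elements of $P$ up to $k-D$ and none beyond $k+D$. Hence $J\subseteq J'$ always holds, all entries of $M_k$ lie between $1$ and $(2D)!$, and $M_k$ is determined by the part of $A$ within distance $3D$ of $k$.

By Birkhoff's theorem \cite{Birkhoff}, matrices with entries in a fixed interval of positive numbers contract Hilbert's projective metric by a fixed factor less than $1$, and send all nonzero nonnegative vectors into a set of bounded diameter. Now the side of a wall $(\pm i,j)\in A$ on which a word lies is determined by its letters in positions within $2D$ of $j$. So the probability of this wall is a ratio of two bilinear forms in $x_{j-3D}$ and $y_{j+3D}$, with nonnegative coefficients determined by $A$ near $j$. Up to scaling and a relative error $e^{-\Omega(m)}$, these two vectors are determined by the matrices supported within distance $m$ of $j$. Near an end of $[1,n]$, we count the prefixes or suffixes exactly instead.

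It follows that this probability is determined, up to an error $e^{-\Omega(m)}$, by the \emph{neighborhood} of $j$. By this we mean the restriction of $A$ to $[j-m,j+m]$, up to translation, where the interval is extended to an end of $[1,n]$, and marked accordingly, if that end is within $2m$ of $j$.

Now we shorten $A$. Fix a simple reflection whose wall is in $A$. Away from the ends, $A$ has $2^{O(m)}$ possible restrictions to an interval of length $4m$, up to translation. So if $n$ exceeds a suitable $2^{O(m)}$, there are indices $4m<a<a'<n-4m$ such that the restrictions to $[a-2m,a+2m]$ and $[a'-2m,a'+2m]$ are translates of one another, and such that $[a-2m,a'+2m]$ avoids the indices of the fixed reflection.

Let $n'=n-(a'-a)$. Define $A'$ to agree with $A$ on $[1,a+2m]$ and with the translate of $A$ by $a-a'$ on $[a-2m,n']$, and to contain no other walls. Then $A'$ is $D$-banded, it contains the wall of a simple reflection, and every neighborhood in $A'$ occurs in $A$.

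Repeat this until the rank is $2^{O(m)}$, and let $C'$ be the resulting convex set. It has at least two elements. Each of its neighborhoods occurs in the original $A$, so the errors do not accumulate, and $b(C')\leq b(C)+e^{-\Omega(m)}$. The construction preserves the type of the group, which proves the statement for symmetric groups as well.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{ex}\label{ex:xyz}
For posets, the XYZ inequality says that the events $x<y$ and $x<z$ are nonnegatively correlated. In type $B_3$, let $C$ be the set of chambers in the cone $|p_2|<p_3$, and take $x=p_2$, $y=p_1$, and $z=-p_1$. Each of the two events has probability $\frac12$. Both occur exactly when $p_2<-|p_1|$, which has probability $\frac16<\frac14$. So this tool is unavailable for signed posets.
\end{ex}

\begin{ex}
Large range cannot be replaced by large cardinality in Theorem~\ref{thm:main}. In type $\widetilde A_{n-1}$ with $n\geq4$, let $C$ consist of the products of pairwise commuting simple reflections. This is the set of elements separated from the identity only by walls of simple reflections, so it is convex. Its elements correspond to the independent sets of an $n$-cycle, and $\rho(C)=5$. In terms of Fibonacci numbers,
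\[
b(C)=\frac{F_{n-1}}{F_{n-1}+F_{n+1}}\longrightarrow\frac{5-\sqrt5}{10}.
\]
This is a periodic form of Brightwell's infinite ladder \cite{Bri}. For $n=4$ it has the value $\frac27$ found in \cite{GG}. So finite and affine groups satisfy the same theorem in large range, while the bound $\frac13$ fails for affine groups in small range.
\end{ex}

\begin{ex}
The limit $\frac13$ in Theorem~\ref{thm:converse} cannot be lowered in general. Let $W$ have rank three, with two simple reflections $s$ and $s'$ that commute; the $(2,3,7)$ triangle group is an instance. We claim that $b(C)\geq\frac13$ for every $C$.

Translate $C$ so that the identity is an element of $C$ with the least total distance to the others. Then $\delta_C\leq\frac12$ on $S$, and $\delta_C=0$ on $S\setminus C$. Every nonidentity element has a left descent, so $\sum_{t\in S}\delta_C(t)\geq1-1/|C|$. If $k=|S\cap C|\leq2$, then $|C|\geq k+1$ gives $b(C)\geq1/(k+1)\geq\frac13$. If $k=3$, then $ss'\in C$ has two left descents. The sum is then at least $1$, and again $b(C)\geq\frac13$.
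\end{ex}

\end{document}
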